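\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\scA}{\mathcal A}
\newcommand{\scD}{\mathcal D}
\newcommand{\scE}{\mathcal E}
\newcommand{\scF}{\mathcal F}
\newcommand{\scL}{\mathcal L}
\newcommand{\scO}{\mathcal O}
\newcommand{\scS}{\mathcal S}
\newcommand{\bAut}{\mathbf{Aut}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
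\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{blank}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\title{A characterization of multiloop algebras by their derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the derivations of a twisted form are a semidirect product of its
linear derivations and the derivations of the base ring. Over a Laurent
polynomial ring in characteristic $0$ this happens exactly for multiloop
algebras, in every class of algebras. More generally, a torsor over such a ring
has a flat connection if and only if it is a loop torsor. Over any smooth affine
complex variety, an anisotropic form of a simple Lie algebra has this property
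exactly when it comes from a unitary representation of the fundamental group
with finite local monodromy at infinity. The main results are
Theorems~\ref{unitary} and~\ref{main}.
\end{abstract}

\maketitle

\section*{Introduction}

An affine Kac--Moody algebra is made from a loop algebra by adding a central
element and a degree derivation. Extended affine Lie algebras are made in a
similar way from Lie tori, with several commuting degree derivations in place of
one \cite{N}. Apart from a family in type $A$, centreless Lie tori are twisted
forms $\scL$ of $\g\ot_kR$, where $\g$ is a simple finite-dimensional Lie algebra
and $R=k[t_1^{\pm1},\dots,t_n^{\pm1}]$. This accounts for the interest in the
sequence
\begin{equation}\label{seq}
0\to\IDer(\scL)\to\Der_k(\scL)\xrightarrow{\ \eta\ }\Der_k(R)\to0 .
\end{equation}

For $\scL=\g\ot_kR$ it is a split sequence of Lie algebras \cite{BM}. The same
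holds for multiloop algebras \cite{Az,P}. Pianzola \cite{P} obtains the splitting
from a condition on the descent cocycle which is satisfied by constant cocycles.
Neher and Pianzola \cite[Th.~2.7]{NP} construct a linear section of $\eta$ for
forms split by a finite \'etale covering, and they allow coefficients in a
module. In \cite[(3.1)]{NP} the outcome is written as a semidirect product
\begin{equation}\label{semi}
\Der_k(\scL)\simeq\IDer(\scL)\rtimes\Der_k(R).
\end{equation}
However, their section need not preserve brackets. There are forms which are not
multiloop algebras \cite{GP1}, and one would like to know which of them have
commuting degree derivations, so that \eqref{semi} holds as a statement about Lie
algebras. We prove that none of them do.

\smallskip\noindent
\emph{Let $A$ be any finite-dimensional algebra over a field $k$ of
characteristic $0$, and let $B$ be a form of
$A\ot_kk[t_1^{\pm1},\dots,t_n^{\pm1}]$. The derivations $t_i\,\pa/\pa t_i$ lift
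to commuting derivations of $B$ if and only if $B$ is a multiloop algebra.}
\smallskip

This is Theorem~\ref{main}, which holds for torsors under all linear algebraic
groups. Thus \eqref{semi} characterizes multiloop algebras, and it fails for the
Margaux algebra. The closest known criterion is that of Gille and Pianzola
\cite{GP3}, which asks for a maximal torus in the automorphism group scheme. Our
hypothesis supplies neither a torus nor a grading, since the lifts are not
assumed to be diagonalizable or locally finite. They amount to a flat connection
whose singularities at infinity can be arbitrarily irregular.

By a theorem of Stavrova \cite{St}, the difficulty lies in the anisotropic forms.
We treat these over every smooth affine variety $X$ (Theorem~\ref{unitary}), in
the following steps.
\smallskip

(a) A splitting of \eqref{seq} gives a flat connection at the generic point.
\smallskip

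(b) The connection selects a lattice along each divisor at infinity. This extends
$\scL$ to a sheaf of Lie algebras $\scE$ on a finite cover of a compactification
of $X$.
\smallskip

(c) Flatness forces $c_2(\scE)\le0$.
\smallskip

(d) Anisotropy forces $\scE$ to be semistable, so that $c_2(\scE)\ge0$.
\smallskip

(e) Equality, and anisotropy once more, show that $\scE$ is a unitary flat bundle.
For Laurent polynomial rings the cover is $\PP^n$. Then $\scE$ is trivial, and
its global sections are the finite-dimensional graded algebra from which $\scL$
is built.
\smallskip

The lattices in (b) are a variant of those of Deligne and Malgrange \cite{Ma}.
The key step is (c), proved in Theorem~\ref{ineq}. It rests on the resolution of
turning points due to Mochizuki and Kedlaya \cite{Mo1,Ke}. In the absence of
turning points, the vanishing of the characteristic numbers of the
Deligne--Malgrange filtration is due to Mochizuki \cite{Mo2}; see \cite{Mo3} for
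related estimates. We prove the version that we need, and then determine the sign
of the contribution of the turning points by means of local Euler
characteristics, an idea that goes back to Wahl \cite{Wa}. For differentiable
principal bundles, splittings of the analogue of \eqref{seq} were studied by
Lecomte \cite{Le}.
\medskip

Throughout, $k$ is a field of characteristic $0$ with algebraic closure $\bar k$.
Algebras are not required to satisfy any identities, and forms and torsors refer
to the \'etale topology. Stability of sheaves means slope stability. Chern
classes are taken with rational coefficients, so that $\ch_2=-c_2$ when $c_1=0$.

\section{Balanced lattices}

This section concerns flat connections only. We fix a $\QQ$-linear map
$\lambda\colon\bar k\to\QQ$ which is invariant under $\Aut(\bar k/k)$ and
satisfies $\lambda(1)=1$. For instance, compose the normalized trace
$\bar k\to k$ with a $\QQ$-linear retraction $k\to\QQ$. Put
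$k_0=\ker\lambda$, so that
\[ k_0\cap\QQ=0 .\]
Whenever we pass to a larger algebraically closed ground field, we extend
$\lambda$ linearly.

\subsection{Lattices along a divisor}
A \emph{disc} is the completed local ring $O$ of a smooth variety $Y$ along a
prime divisor. We write $t$ for a uniformizer and put $F=O[1/t]$,
$\Omega=\Omega_{Y/k}\ot O$ and $\Omega^{\log}=\Omega+O\,dt/t$. The residue of an
element of $\Omega^{\log}$ lies in $O/tO$. Finite extensions of discs are discs.
A morphism of discs is a local homomorphism compatible with differentials, and we
allow it to enlarge the ground field. Let $M$ be a finite-dimensional $F$-space
with a flat connection $\nabla\colon M\to M\ot_O\Omega$.

\begin{definition}
An $O$-lattice $\La\subset M$ is \emph{split} if $\La=\bigoplus_i\La_i$ and there
are $\phi_i\in F$ such that
\[(\nabla-d\phi_i)\La_i\subset\La_i\ot\Omega^{\log}\]
and the residue of $\nabla-d\phi_i$ on $\La_i/t\La_i$ has all its eigenvalues in
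$k_0$. It is \emph{balanced} if it becomes split over a finite extension of $O$.
\end{definition}

After merging summands, we always assume that the $\phi_i$ are pairwise
incongruent modulo $O$. A lattice on which $\nabla$ has no pole is split.

\begin{lemma}\label{bal}
{\rm (a)} Split lattices are preserved by tensor products, duals and morphisms of
discs. So are balanced lattices.

{\rm (b)} Horizontal maps preserve balanced lattices. In particular $M$ has at
most one balanced lattice. The summands $\La_i$ of a split lattice and the
classes of the $\phi_i$ modulo $O$ are unique.

{\rm (c)} $M$ has a split lattice over some finite extension of $O$. There is an
integer $h\geq1$ such that $M$ has a balanced lattice over every finite extension
whose ramification index is divisible by $h$.
\end{lemma}

\begin{proof}
(a) Under these operations the eigenvalues of the residues are added, negated, or
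multiplied by a ramification index, and $k_0$ is a group. For balanced lattices,
pass to a compositum.

(b) Let $\La$ be split, and let $t^jm$ be horizontal, with
$m\in\La_i\setminus t\La_i$. Then
\[ d\phi_i\ot m=-j\,\frac{dt}t\ot m-(\nabla-d\phi_i)m \]
is logarithmic, which forces $\phi_i\in O$. Taking residues, we get $-j\in k_0$,
so $j=0$. Hence horizontal elements lie in $\La$, and only in the summand with
$\phi_i\in O$. Apply this to the lattice $\Hom(\La,\La')$ and its summands.

(c) Choose \'etale coordinates $t,s_1,\dots,s_{n-1}$. Write $O=\kappa[[t]]$ with
$s_l\in\kappa$, and put $\theta=t\,\pa/\pa t$. By the Hukuhara--Turrittin--Levelt
theorem, after a finite extension $M=\bigoplus M_i$, where
$\nabla_\theta-\theta(\phi_i)$ has a matrix $N_i$ over $\kappa$ in some basis of
$M_i$. Here the $\phi_i$ are pairwise incongruent, and the eigenvalues of $N_i$
lie in $\kappa$, no two of them differing by a nonzero integer.

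Let $\pa=\pa/\pa s_l$. The off-diagonal blocks of $\nabla_\pa$ are $F$-linear and
commute with $\nabla_\theta$, so they vanish. If $\sum_jB_jt^j$ is the matrix of
$\nabla_\pa-\pa(\phi_i)$ on $M_i$, flatness gives
\[(j+\ad N_i)B_j=0\quad(j\ne0),\qquad \pa N_i=[N_i,B_0].\]
Thus $B_j=0$ for $j\neq0$, the eigenvalues $\mu$ of $N_i$ are algebraic over $k$,
and the generalized eigenspaces are stable under $\pa+B_0$. Adjoin a root of $t$
and multiply the generalized $\mu$-eigenspace by $t^{-\lambda(\mu)}$. This gives
a split lattice over a finite extension $O'$, which we may take to be Galois.

Let $h$ be the ramification index of $O'/O$. If the ramification index of $O_1/O$
is divisible by $h$, a compositum of $O'$ and $O_1$ is unramified over $O_1$ by
Abhyankar's lemma. Its split lattice is Galois stable by (b) and the invariance
of $\lambda$. It therefore descends to $O_1$.
\end{proof}

A point on a smooth curve in a complex surface gives a ring $\CC((s))[[t]]$. The
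definition of a split lattice, and the assertions of (a) and (b) about split
lattices, apply to this ring with the same proofs. We call a reflexive sheaf with
a flat connection on its generic fibre \emph{balanced} if its completion along
every prime divisor is balanced.

\subsection{Surfaces}
Let $k=\CC$ and let $Y$ be a smooth projective surface. Let $M$ be a
$k(Y)$-space of dimension $r$ with a flat connection $\nabla$. Outside a divisor
$D$ it comes from a vector bundle with connection.

We recall the resolution of turning points, \cite[Th.~1.1]{Mo1} and \cite{Ke},
combined with the normal form of regular formal connections. There is a sequence
of blow-ups $Y_1\to Y$ such that the preimage $D_1$ of $D$ has simple normal
crossings and the following holds at every point $y\in D_1$. After $h$-th roots
of the local equations of the components of $D_1$ are adjoined to
$\widehat\scO_{Y_1,y}$, the formal meromorphic bundle has a basis with connection
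matrix
\begin{equation}\label{normal}
d\Phi+N_1\frac{dx_1}{x_1}+N_2\frac{dx_2}{x_2}.
\end{equation}
Here $x_1,x_2$ are coordinates on the cover, with $D_1$ given by $x_1=0$ or by
$x_1x_2=0$, and $N_2=0$ in the first case. The matrix $\Phi$ is diagonal with
poles on $D_1$, the $N_i$ are constant, and the three matrices commute.

One can take $h=r!$ at all points. Indeed, the Galois group of the root extension
permutes the at most $r$ polar parts of the entries of $\Phi$, together with the
corresponding summands, and regularity descends. For this $h$, the eigenvalues of
$N_i$ modulo $\ZZ$ are the formal exponents along a component of $D_1$, so only
finitely many classes occur. We enlarge $h$ once more and multiply the basis
vectors by monomials, as in the proof of Lemma~\ref{bal}(c). We may then assume
that one $h$ serves for all $y$, and that all eigenvalues of $N_1$ and $N_2$ lie
in $k_0$.

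\begin{prop}\label{zero}
There are a smooth projective surface $Z$, a generically finite surjective
morphism $f\colon Z\to Y$, and a balanced vector bundle $\scF$ on $Z$ with generic
fibre $f^*M$, such that $\ch_2(\scF)=0$.
\end{prop}

\begin{proof}
\emph{Construction.} Choose a finite Galois extension of $k(Y)$ which contains
$h$-th roots of local equations of the components of $D_1$, taken on a finite open
cover. By Lemma~\ref{bal}(c) and Krasner's lemma we can enlarge it so that $M$ has
a split lattice at each place above a component of $D_1$. Let $Z$ be a resolution
of the normalization of $Y_1$ in this field on which the preimage $\Delta$ of
$D_1$ has simple normal crossings.

Let $z\in\Delta$, and let $s,t$ be local coordinates adapted to $\Delta$. The
adjoined roots are units times monomials in $s,t$. Pull back \eqref{normal}, and
remove the terms $N_i\,du/u$ coming from the units by the gauge transformations
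$\exp(-N_i\log(u/u(z)))$. We get a basis $e_z$ whose connection matrix has the
shape \eqref{normal} in $s,t$, again with eigenvalues in $k_0$.

Along each component $C$ of $\Delta$ there is a split lattice $\La_C$. If $C$
dominates a component of $D_1$, this holds by the choice of the field. If $C$ maps
to a point of $Y_1$, we pull back \eqref{normal}. Let $\scF$ be the reflexive,
hence locally free, sheaf which is the given bundle outside $\Delta$ and has
completion $\La_C$ along each $C$. By Lemma~\ref{bal}(b), $\widehat\scF_z$ and the
$\widehat\scO_{Z,z}$-span of $e_z$ agree in codimension one. So they are equal.

\smallskip
\emph{The Chern number.} Choose a connection $\nabla_C$ on the completion of
$\scF$ along each irreducible curve $C$, and a connection $\nabla_z$ on its
completion at each closed point $z$. The differences of $\nabla$, $\nabla_C$ and
$\nabla_z$ form an adelic cocycle representing the Atiyah class of $\scF$. The
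trace of its square gives the adelic formula for the Chern character
(see \cite{Pa,HY}):
\begin{equation}\label{adelic}
2\ch_2(\scF)=\pm\sum_{z\in C}\res_{z,C}\,
\tr\big((\nabla-\nabla_C)\wedge(\nabla_C-\nabla_z)\big).
\end{equation}
The sign is universal and almost all terms vanish. If $C=\{t=0\}$ is smooth at
$z$, then $\res_{z,C}$ is the coefficient of $\frac{ds}s\wedge\frac{dt}t$ in a
$2$-form over $k((s))((t))$.

For $C\not\subset\Delta$ take $\nabla_C=\nabla$, so that these curves contribute
nothing. For $C\subset\Delta$ choose a basis $e_C$ of $\La_C$, adapted to its
decomposition, in which the residues are in Jordan form. Let $\nabla_C$ be the
connection with $\nabla_Ce_C=0$. For $z\in\Delta$ let $\nabla_ze_z=0$.

Fix $z\in C\subset\Delta$ and write $e_z=e_Cg$ with
$g\in\mathrm{GL}_r\big(k((s))[[t]]\big)$. In the basis $e_C$ we have
\[
\nabla-\nabla_C=d\Phi+N\frac{dt}t+\omega,\qquad \nabla_C-\nabla_z=dg\,g^{-1}.
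\]
Here $\Phi$ is the scalar $\phi_i$ on the $i$-th summand, $N$ is a matrix over $k$
with eigenvalues in $k_0$, and $\omega$ has no pole along $C$. By
Lemma~\ref{bal}(b), $g$ is block diagonal after a reordering of $e_z$, with blocks
$g_i$, say.

The term $\omega$ contributes no residue. Neither does $d\Phi$, because
\[\tr(d\Phi\wedge dg\,g^{-1})=\sum_id\phi_i\wedge d\log\det g_i\]
is exact. What remains is $\pm\res_{s=0}\tr(N\,d\bar g\,\bar g^{-1})$, where
$\bar g=g\bmod t$. The residue matrix in the basis $e_z$ is
$\bar g^{-1}N\bar g$. It is constant, and hence is conjugate to $N$ over $k$.
Multiplying $\bar g$ on the right by a constant matrix does not change
$d\bar g\,\bar g^{-1}$, so we may assume that $\bar g$ commutes with $N$. Then
$d\bar g\,\bar g^{-1}$ commutes with $N$ too, and the nilpotent part of $N$
contributes nothing to the trace. If $\bar g_\mu$ denotes the restriction of
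$\bar g$ to the generalized $\mu$-eigenspace of $N$, we find
\[
\res_{s=0}\tr(N\,d\bar g\,\bar g^{-1})
=\sum_\mu\mu\,\operatorname{ord}_s\det\bar g_\mu\in k_0 .
\]
By \eqref{adelic}, $2\ch_2(\scF)\in k_0\cap\QQ=0$.
\end{proof}

\subsection{The inequality}

\begin{theorem}\label{ineq}
Let $Y$ be a smooth projective complex variety of dimension $n\ge2$, with an ample
divisor $H$. Let $\scE$ be a balanced reflexive sheaf on $Y$ which admits a
horizontal isomorphism $\scE\simeq\scE^\vee$. Then
\[\ch_2(\scE)\cdot H^{n-2}\ge0 .\]
\end{theorem}

\begin{proof}
Suppose first that $n=2$, so that $\scE$ is a vector bundle, of rank $r$ say. Let
$f\colon Z\to Y$ and $\scF$ be as in Proposition~\ref{zero}. By Lemma~\ref{bal},
$\scF$ is self-dual, and it agrees with $f^*\scE$ along every curve not contracted
by $f$. Hence $c_1(\scE)$ and $c_1(\scF)$ vanish, and $\scF=f^*\scE$ over the
complement of a finite subset $T$ of $Y$.

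The sheaf $\scA=f_*\scO_Z$ is the structure sheaf of a normal finite cover of $Y$,
so it is locally free of rank $\deg f$. For $p\ge1$, the torsion-free sheaf
$f_*(\scF^{\ot p})$ agrees with the vector bundle $\scE^{\ot p}\ot\scA$ outside
$T$. It is therefore a subsheaf of finite colength in this bundle. Also
$R^1f_*(\scF^{\ot p})$ has finite length and $R^2f_*(\scF^{\ot p})=0$.
Consequently
\[\chi(Z,\scF^{\ot p})\le\chi(Y,\scE^{\ot p}\ot\scA).\]
By Riemann--Roch this reads
\[
pr^{p-1}\ch_2(\scF)+r^p\chi(\scO_Z)\le
pr^{p-1}\deg(f)\ch_2(\scE)+r^p\chi(\scA).
\]
Divide by $pr^{p-1}$ and let $p\to\infty$. We obtain
$\deg(f)\ch_2(\scE)\ge\ch_2(\scF)=0$.

Now let $n>2$. We may assume that $H$ is very ample. Let $Y'$ be the intersection
of $n-2$ generic members of $|H|$, taken over an algebraic closure of the field
generated by their coefficients. This field is abstractly isomorphic to $\CC$. The
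surface $Y'$ is smooth, and it misses the locus where $\scE$ is not locally free,
which has codimension at least $3$. Let $D$ be a divisor outside which $\scE$ is a
bundle with connection. The generic point of each component of $Y'\cap D$ maps to
the generic point of a component of $D$, and this gives a morphism of discs. So
$\scE|_{Y'}$ is balanced by Lemma~\ref{bal}(a). The first case now gives
$\ch_2(\scE)\cdot H^{n-2}=\ch_2(\scE|_{Y'})\ge0$.
\end{proof}

\section{Derivations of twisted forms}

\subsection{The map $\eta$}
Let $R$ be a smooth $k$-algebra, $G$ a linear algebraic $k$-group, and $E$ a
$G$-torsor over $R$. We denote by $\scD(E)$ the Lie algebra of $G$-invariant
vector fields on $E$, and by
\[\eta\colon\scD(E)\to\Der_k(R)\]
the natural $R$-linear projection.

\begin{definition}
A \emph{Lie section} of $\eta$ is a homomorphism of Lie $k$-algebras $\sigma$ with
$\eta\circ\sigma=\mathrm{id}$. A \emph{flat connection} is an $R$-linear Lie
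section.
\end{definition}

Suppose that $G=\bAut(A)$ for a finite-dimensional $k$-algebra $A$, and that $E$
corresponds to a form $B$ of $A\ot_kR$. One checks on a trivializing cover that
$\scD(E)$ is the Lie algebra of pairs $(d,\delta)\in\Der_k(B)\times\Der_k(R)$ with
\[d(rb)=\delta(r)b+r\,d(b)\qquad(r\in R,\ b\in B).\]
We call $d$ a \emph{lift} of $\delta$. The kernel of $\eta$ is $\Der_R(B)$. If $A$
is central and perfect, the centroid of $B$ is $R$, we have $\scD(E)=\Der_k(B)$,
and $\eta$ is the map studied in \cite[\S3.1]{NP}. A Lie section is then the same
thing as a splitting $\Der_k(B)=\Der_R(B)\rtimes\Der_k(R)$ of Lie algebras which
is compatible with $\eta$.

\subsection{Lie sections: the anisotropic case}

\begin{blank}\label{setup}
In this subsection we work under the following assumptions.
\begin{enumerate}
\item[(i)] $k$ is a subfield of $\CC$, and $X=\Spec R$ is smooth and geometrically
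connected of dimension $n\ge1$, with function field $K$.
\item[(ii)] $\scL$ is a form of $\g\ot_kR$, where $\g$ is a split simple Lie algebra.
\item[(iii)] $\scL$ is \emph{anisotropic}, that is, $\scL_K$ has no nonzero
$\ad$-nilpotent element.
\item[(iv)] $\eta\colon\Der_k(\scL)\to\Der_k(R)$ has a Lie section $\sigma$.
\end{enumerate}
By the Jacobson--Morozov theorem, (iii) says that the $K$-group
$\bAut(\scL_K)^\circ$ is anisotropic.
\end{blank}

\begin{lemma}\label{generic}
There is a flat connection $\nabla$ on the Lie algebra $\scL_K$ for which $\scL$
is a balanced sheaf on $X$.
\end{lemma}

\begin{proof}
If $\sigma$ is $R$-linear we take $\nabla=\sigma$. In general we use a theorem of
Bouaziz and Rocha \cite{BR}: an action of the Lie algebra $\Der_k(R)$ on a
finitely generated $R$-module which satisfies the Leibniz rule is given by a
differential operator. Thus $\sigma$ localizes to open subsets of $X$. In \'etale
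coordinates $y=(y_1,\dots,y_n)$ it has an expansion of the kind used in \cite{BIN},
\[
\sigma(f\pa_i)=f\nabla^y_i+
\sum_{\alpha\ne0}\frac{\pa^\alpha f}{\alpha!}\,\ad c_{\alpha,i}.
\]
The sum is finite and $\nabla_i^y=\sigma(\pa_i)$. The $c_{\alpha,i}$ are sections
of $\scL$, because $\eta$ is $R$-linear with kernel $\ad\scL$. The $\nabla^y_i$
commute, and so define a flat connection $\nabla^y$. The identity
$[\sigma(\pa_j),\sigma(f\pa_i)]=\sigma\big((\pa_jf)\pa_i\big)$ shows that the
$c_{\alpha,i}$ are horizontal.

For a geometric closed point $p$, the vector field $(y-y(p))^\alpha\pa_i$ with
$\alpha\neq0$ acts on the fibre of $\scL$ at $p$ by $\ad c_{\alpha,i}(p)$. Hence
$y^\alpha\pa_i\mapsto c_{\alpha,i}$ is a homomorphism from the Lie algebra of
polynomial vector fields vanishing at $0$ to $\scL_K$. Each $y^\alpha\pa_i$ other
than $y_i\pa_i$ is an eigenvector of some $\ad(y_l\pa_l)$ with nonzero eigenvalue.
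Its image is then $\ad$-nilpotent, and vanishes by (iii). As
$y_i\pa_i-y_j\pa_j=[y_i\pa_j,y_j\pa_i]$ for $i\ne j$, all $y_i\pa_i$ have the same
image $c$. Therefore
\begin{equation}\label{div}
\sigma(\xi)=\nabla^y_\xi+\dv_y(\xi)\ad c .
\end{equation}
The element $c$ does not depend on $y$, since
$\sigma(f\xi)-f\sigma(\xi)=\xi(f)\ad c$.

Because $c$ is horizontal, the characteristic polynomial of $\ad c$ has
coefficients in $k$. The values of $\lambda$ on its roots define a $\QQ$-grading
of the Lie algebra $\scL_K\ot_k\bar k$, and this grading descends to $\scL_K$ by
the invariance of $\lambda$. Homogeneous elements of nonzero degree are
$\ad$-nilpotent. By (iii), all eigenvalues of $\ad c$ lie in $k_0$.

Fix one coordinate system $x$ and put $\nabla=\nabla^x$. Given a prime divisor of
$X$, choose coordinates $y$ near its generic point and let $J=\det(\pa x/\pa y)$.
Then $\dv_x(\xi)=\dv_y(\xi)+\xi(J)/J$, and \eqref{div} gives
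$\nabla=\nabla^y-\ad(c)\,dJ/J$. So $\nabla$ is logarithmic on $\scL$ along the
divisor, and its residue is an integer multiple of $\ad c$. This proves the lemma.
\end{proof}

Let $\overline X$ be a smooth projective compactification of $X$ whose boundary
$D$ has simple normal crossings. Let $m$ be divisible by the integers $h$ of
Lemma~\ref{bal}(c) for all components of $D$. Choose a finite cover
$q\colon Y\to\overline X$ over $k$ such that
\begin{itemize}
\item $Y$ is smooth and geometrically connected,
\item $q_\CC$ is Galois, with group $\Gamma$ say, and
\item all ramification indices above $D$ are divisible by $m$.
\end{itemize}
Kawamata's covering \cite[Th.~17]{Ka} has these properties. It is obtained by
extracting $m$-th roots of rational functions, which can be chosen in $K$.

By Lemmas~\ref{bal} and~\ref{generic}, $\scL\ot_Rk(Y)$ has a unique balanced
lattice along every prime divisor of $Y$. These lattices define a reflexive sheaf
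$\scE$ on $Y$ which equals $q^*\scL$ over $X$. The sheaf $\scE_\CC$ is balanced,
and it is $\Gamma$-equivariant by uniqueness. The bracket and the forms
\[\tau_j(x_1,\dots,x_j)=\tr(\ad x_1\cdots\ad x_j)\]
are horizontal, as is the inverse of the Killing form $\tau_2$. By
Lemma~\ref{bal}(b), $\scE$ is a sheaf of Lie algebras, $\tau_j$ maps
$\scE^{\ot j}$ to $\scO_Y$, and $\tau_2$ identifies $\scE$ with $\scE^\vee$.

\begin{prop}\label{flat}
$\scE_\CC$ is a vector bundle, and it comes from a unitary representation of
$\pi_1(Y(\CC))$.
\end{prop}

\begin{proof}
Let $H$ be the pullback of an ample divisor on $\overline X$. Let $\Pi$ be the
group of automorphisms of $\CC(Y)$ generated by $\Gamma$ and $\Aut(\CC/k)$. It acts
semilinearly on $Y_\CC$ and $\scE_\CC$, and it preserves $H$-degrees. Its fixed
field is $K$. A $\Pi$-stable subspace of $\scL\ot_R\CC(Y)$ is defined over $K$,
because its reduced echelon basis with respect to a basis of $\scL_K$ is fixed by
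$\Pi$. An element $x$ with $\tau_j(x,\dots,x)=0$ for all $j\ge1$ is
$\ad$-nilpotent. So (iii) implies:
\begin{equation}\label{star}
\text{a $\Pi$-stable subsheaf of $\scE_\CC$ on which all $\tau_j$ vanish is zero.}
\end{equation}

Suppose that $\scE_\CC$ is not semistable. Its maximal destabilizing subsheaf is
$\Pi$-stable and has positive slope. Modulo torsion, the tensor powers of this
subsheaf are semistable of positive slope \cite[Th.~3.1.4]{HL}, so they have no
nonzero maps to $\scO$. This contradicts \eqref{star}. Hence $\scE_\CC$ is
semistable.

If $n\ge2$, Bogomolov's inequality \cite[Th.~7.3.1]{HL} gives
$\ch_2(\scE_\CC)\cdot H^{n-2}\le0$, and Theorem~\ref{ineq} shows that equality
holds. By Simpson's theorem \cite[Th.~2]{Si}, a semistable reflexive sheaf with
$\ch_1\cdot H^{n-1}=0$ and $\ch_2\cdot H^{n-2}=0$ is a successive extension of
stable vector bundles with vanishing Chern classes. These bundles are unitary flat
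\cite{UY}. For $n=1$ the same conclusion is the Narasimhan--Seshadri theorem.

The successive extensions of unitary flat bundles form an abelian category of
vector bundles, closed under duals and tensor products. Its semisimple objects are
the unitary flat bundles, that is, the polystable ones. Let $\scS$ be the socle of
$\scE_\CC$ in this category. It is $\Pi$-stable. Suppose that $\scS\ne\scE_\CC$.
Then $\scS^\perp\simeq(\scE_\CC/\scS)^\vee$ is a nonzero subobject of $\scE_\CC$,
and so $\scS\cap\scS^\perp\ne0$. For $j\ge2$ the form $\tau_j$ defines a map
\[\scS^{\ot(j-1)}\to\scE_\CC^\vee\simeq\scE_\CC .\]
Its source is unitary flat, so its image lies in $\scS$. Hence $\tau_j$ vanishes
on $\scS\cap\scS^\perp$. As $\tau_1=0$, this contradicts \eqref{star}. Therefore
$\scS=\scE_\CC$.
\end{proof}

We say that a flat connection on $\scL_\CC$ is \emph{of unitary type} if it has
regular singularities, its monodromy group is relatively compact, and its local
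monodromies at infinity have finite order.

\begin{theorem}\label{unitary}
Assume {\rm(i)--(iv)} of\/ {\rm\ref{setup}}. Then $\scL_\CC$ has a flat connection
of unitary type. In particular, for an anisotropic form $\scL$ of a simple Lie
algebra over a smooth connected affine complex variety, the following are
equivalent.
\begin{enumerate}
\item[(a)] The sequence \eqref{seq} splits as a sequence of Lie algebras.
\item[(b)] $\scL$ has a flat connection.
\item[(c)] $\scL$ has a flat connection of unitary type.
\end{enumerate}
\end{theorem}

\begin{proof}
Holomorphic sections of a unitary flat bundle on $Y(\CC)$ are horizontal. Hence
the unitary flat connection on $\scE_\CC$ given by Proposition~\ref{flat} is
unique, it is $\Gamma$-invariant, and the bracket is horizontal for it. It is
algebraic by GAGA.

Over $X_\CC$, its difference with the pullback of any connection on the module
$\scL_\CC$ is a $\Gamma$-invariant $1$-form with values in $q^*\End(\scL_\CC)$.
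Since $X$ is smooth, an invariant regular $1$-form descends to a regular $1$-form
on $X_\CC$. We thus get a flat connection on the Lie algebra $\scL_\CC$. Its
pullback under the finite map $q$ extends without poles to $Y_\CC$ and is unitary.
So it is of unitary type. This proves the first assertion and
(a)$\Rightarrow$(c). The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear.
\end{proof}

\begin{rem}
Anisotropy cannot be dropped. Let $X=\mathrm{PGL}_3/\mathrm{GL}_2$, an affine
variety which is an affine bundle over $\PP^2$. Lie derivatives give a Lie section
for $\scL=\mathfrak{sl}(T_X)$. But $T_X$ is an extension of the pullbacks of
$T_{\PP^2}$ and $\Omega_{\PP^2}$, so $\ch_2(\scL)\ne0$ in $H^4(X,\QQ)$. Hence
$\scL$ has no flat connection.
\end{rem}

\subsection{Lie sections: Laurent polynomial rings}
Now let $k$ be any field of characteristic $0$, and let
$R=k[t_1^{\pm1},\dots,t_n^{\pm1}]$. A $G$-torsor over $R$ is a \emph{loop torsor}
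if it is given by a continuous cocycle of $\pi_1(\Spec R,1)$ with values in
$G(\bar k)$ \cite[\S3]{GP3}. For $G=\bAut(A)$, the corresponding forms are the
\emph{multiloop algebras}
\[\bigoplus_{\nu\in\ZZ^n}A'_{\bar\nu}\ot t^{\nu/m},\]
where $A'$ is a $k$-form of $A$ with a $(\ZZ/m\ZZ)^n$-grading. If $k$ is
algebraically closed, these are the usual multiloop algebras attached to $n$
commuting automorphisms of $A$ of finite order.

We shall use two known results.
\begin{itemize}
\item Let $G^\circ$ be reductive. A $G$-torsor $E$ over $R$ is a loop torsor if
and only if the twisted group ${}^EG^\circ$ has a maximal torus
\cite[Th.~6.1]{GP3}.
\item An absolutely simple adjoint $R$-group which is isotropic over the fraction
field of $R$ has a maximal torus \cite[Th.~1.2]{St}.
\end{itemize}

\begin{theorem}\label{main}
Let $G$ be a linear algebraic $k$-group, and let $E$ be a $G$-torsor over
$R=k[t_1^{\pm1},\dots,t_n^{\pm1}]$. The following are equivalent.
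\begin{enumerate}
\item[(a)] $E$ is a loop torsor.
\item[(b)] $E$ has a flat connection.
\item[(c)] $\eta\colon\scD(E)\to\Der_k(R)$ has a Lie section.
\item[(d)] The derivations $t_i\,\pa/\pa t_i$ lift to commuting elements of $\scD(E)$.
\end{enumerate}
In particular, let $A$ be a finite-dimensional $k$-algebra and $B$ a form of
$A\ot_kR$. Then $B$ is a multiloop algebra if and only if the $t_i\,\pa/\pa t_i$
lift to commuting derivations of $B$. If $A$ is central and perfect, this holds if
and only if $\Der_k(B)\to\Der_k(R)$ splits as a map of Lie algebras.
\end{theorem}

\begin{proof}
A loop torsor is obtained from a trivial torsor by Galois descent with a constant
cocycle. The trivial connection is compatible with such a descent datum, which
gives (a)$\Rightarrow$(b), as in \cite{P}. The implications
(b)$\Rightarrow$(c)$\Rightarrow$(d) are clear. Also (d)$\Rightarrow$(b), because
the $t_i\,\pa/\pa t_i$ form a commuting $R$-basis of $\Der_k(R)$. It remains to
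prove (b)$\Rightarrow$(a).

\smallskip
\emph{Step 1. An anisotropic form $\scL$ of a split simple Lie algebra which has a
flat connection is a multiloop algebra.}

The form and its connection are defined over a finitely generated subfield of $k$,
and the form is anisotropic there as well. So we may assume that $k\subset\CC$.
Take $\overline X=Y=\PP^n$, and let $q$ raise each homogeneous coordinate to the
$m$-th power. Then $\Gamma=\mu_m(\CC)^n$. Since $\PP^n(\CC)$ is simply connected,
Proposition~\ref{flat} shows that $\scE_\CC$ is trivial. Hence
$\scE=\fa\ot_k\scO_Y$, where $\fa=H^0(Y,\scE)$ is a Lie algebra over $k$. With
$S=k[t_1^{\pm1/m},\dots,t_n^{\pm1/m}]$ we get
\[\scL\ot_RS=\fa\ot_kS .\]
The left side inherits a $(\ZZ/m\ZZ)^n$-grading from $S$, and $\scL$ is its
component of degree $0$. The subalgebra $\fa$ is graded, because $\Gamma$ preserves
$\fa_\CC$. Taking degree $0$ on the right side, we obtain
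\[\scL=\bigoplus_{\nu\in\ZZ^n}\fa_{-\bar\nu}\ot t^{\nu/m}.\]

\smallskip
\emph{Step 2. If a form $\scL$ of a semisimple Lie algebra has a flat connection,
then $\bAut(\scL)^\circ$ has a maximal torus.}

The centroid of $\scL$ is a product of connected finite \'etale $R$-algebras $R_j$.
Correspondingly $\scL=\prod\scL_j$, where $\scL_j$ is a form over $R_j$ of a split
simple Lie algebra, and $\bAut(\scL)^\circ$ is the product of the Weil
restrictions of the groups $\bAut(\scL_j)^\circ$ \cite[XXIV.5]{SGA3}. A lift of
$\delta\in\Der_k(R)$ to $\scL$ induces the unique extension of $\delta$ to the
centroid. As $\Der_k(R_j)=R_j\ot_R\Der_k(R)$, each $\scL_j$ has a flat connection
over $R_j$.

Each $R_j$ is a Laurent polynomial ring over a finite extension of $k$
\cite[Lemma~2.8]{GP2}. If $\scL_j$ is isotropic, $\bAut(\scL_j)^\circ$ has a maximal
torus by Stavrova's theorem. If $\scL_j$ is anisotropic, it has one by Step~1 and
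the theorem of Gille and Pianzola. The product of the Weil restrictions of these
tori is a maximal torus of $\bAut(\scL)^\circ$.

\smallskip
\emph{Step 3. The general case.}

Let $G_1$ be the quotient of $G$ by its unipotent radical. The map $G\to G_1$ has a
section by Mostow's theorem. Twisted forms of the unipotent radical are successive
extensions of vector groups, and $\Spec R$ is affine. Hence
$H^1(R,G)\to H^1(R,G_1)$ is bijective, with inverse induced by the section. Flat
connections and loop torsors are preserved by extension of the structure group. So
we may assume that $G^\circ$ is reductive.

Let $\scL$ be the twist by $E$ of the derived algebra of $\operatorname{Lie}(G)$.
The flat connection on $E$ induces one on $\scL$. By Step~2, the adjoint group
$\bAut(\scL)^\circ$ of ${}^EG^\circ$ has a maximal torus. Its preimage is a maximal
torus of ${}^EG^\circ$ \cite[XII.4.7]{SGA3}. Therefore $E$ is a loop torsor.
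\end{proof}

\section{Applications}

In the first three subsections, $R$ is a Laurent polynomial ring over $k$.

\subsection{Lie algebras}
By Theorem~\ref{main}, the commuting degree derivations needed to construct an
extended affine Lie algebra exist on no twisted form other than a multiloop
algebra.

\begin{example}
Let $R=\CC[t_1^{\pm1},t_2^{\pm1}]$. The Margaux algebra $\scL$ of \cite{GP1} (see
also \cite[\S4.2]{LP}) is a form of $\mathfrak{sl}_2(R)$ which is split by the
Galois extension $\CC[t_1^{\pm1/2},t_2^{\pm1/2}]$ and is not a multiloop algebra.
The sequence \eqref{seq} has a linear section by \cite[Th.~2.7]{NP}. By
Theorem~\ref{main} it has no Lie section: no lift of $t_1\,\pa/\pa t_1$ commutes
with any lift of $t_2\,\pa/\pa t_2$. So for general Galois forms,
\cite[(3.1)]{NP} has to be read as a decomposition of modules.
\end{example}

\subsection{Associative algebras}
Let $B$ be an Azumaya $R$-algebra of degree $d$. Then
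$HH^1(B)\simeq\Der_k(R)$ by \cite[\S3.3]{NP}. Maximal tori of $\bAut(B)$ correspond
to commutative \'etale subalgebras of rank $d$ \cite[\S5]{CGP}. Theorem~\ref{main}
therefore gives the following.

\begin{cor}
The map of Lie algebras $\Der_k(B)\to HH^1(B)$ splits if and only if $B$ contains
a commutative \'etale $R$-subalgebra of rank $d$.
\end{cor}

\subsection{Quadratic forms}
Loop torsors under an orthogonal group correspond to diagonalizable quadratic
forms \cite[\S5]{CGP}. Hence:

\begin{cor}
A nonsingular quadratic form over $R$ is preserved by a flat connection if and
only if it is diagonalizable.
\end{cor}

\subsection{Simply connected varieties}

\begin{cor}\label{sc}
Assume {\rm(i)--(iii)} of\/ {\rm\ref{setup}}, and suppose that $X(\CC)$ is simply
connected. Then \eqref{seq} splits as a sequence of Lie algebras if and only if
$\scL\simeq\fa\ot_kR$ for a Lie $k$-algebra $\fa$.
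\end{cor}

\begin{proof}
Sufficiency is clear. Conversely, the connection constructed in the proof of
Theorem~\ref{unitary} has trivial monodromy. Its horizontal sections extend over
$Y_\CC$, so they form the space $H^0(Y_\CC,\scE_\CC)^\Gamma$. This space is
$\fa\ot_k\CC$, where $\fa=H^0(Y,\scE)\cap\scL$. Thus $\fa\ot_kR\to\scL$ becomes an
isomorphism over $\CC$, and hence is an isomorphism.
\end{proof}

For example, let $\mathbb H$ be the real quaternions, and let $P$ be the nonfree
projective $\mathbb H[x,y]$-module of rank one found by Ojanguren and Sridharan
\cite{OS}. The elements of reduced trace zero in $\End_{\mathbb H[x,y]}(P)$ form a
nonconstant anisotropic form of $\mathfrak{sl}_2$ over $\mathbb R[x,y]$. By
Corollary~\ref{sc}, the partial derivatives $\pa/\pa x$ and $\pa/\pa y$ do not lift
to commuting derivations of this algebra.

\end{document}
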